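\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}[1]{#1^{\mathsf{T}}}
\newcommand{\opnorm}[1]{\|#1\|_2}
\newcommand{\frnorm}[1]{\|#1\|_{\mathsf{F}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{A Second Moment Proof of the Lower Bound\\ on Adaptive Sensing for Matrix Recovery}
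\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the number of adaptive rounds needed to recover a low rank matrix from noisy linear measurements. An unknown $n\times n$ matrix $A$ has rank $r$ and $\frnorm{A}^2=\Theta(nr)$. In each round an algorithm chooses $k$ orthonormal linear measurements and sees their values with standard Gaussian noise added. Its goal is to output $\hat A$ with
\[
  \frnorm{A-\hat A}^2\le c\frnorm{A}^2 .
\]
Kacham and Woodruff (NeurIPS 2023) proved that for a small constant $c$ and success probability $9/10$, this takes $\Omega(\log(n^2/k)/\log\log n)$ rounds.

We give a short, self-contained proof that uses no information theory, no random matrix theory, and no tail bound other than Chebyshev's inequality. It rests on one observation: if $A$ is a product of two Gaussian factors, then given either factor and the responses, the other factor is still Gaussian. A second moment computation turns this into a linear recurrence that covers all ranks at once. The proof also removes the $\log\log n$ factor, giving $\Omega(\log(n^2/k))$ rounds for every constant $c<1$ and every constant success probability. The same factor disappears from the lower bounds for spectral, Schatten and Ky-Fan norm low rank approximation.
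\end{abstract}

\section{Introduction}
In compressed sensing, a structured object is reconstructed from far fewer linear measurements than its dimension. The measurements may be taken in rounds, with each round chosen in light of the earlier responses. For sparse vectors such adaptivity is known to save measurements \cite{IPW11}, and there are lower bounds on how much a given number of rounds can save \cite{PW13}.

For low rank matrices, a linear measurement of $A\in\R^{n\times n}$ is an inner product $\la S,A\ra=\sum_{a,b}S_{ab}A_{ab}$ with a query matrix $S$, observed with Gaussian noise. Cand\`es and Plan \cite{CP11} gave tight error bounds for non-adaptive recovery. Kacham and Woodruff \cite{KW23} considered adaptive recovery when a unit norm query has noise of variance $1$ and the nonzero singular values of $A$ are a large constant times $\sqrt n$. At this noise level, non-adaptive recovery takes on the order of $n^2$ measurements. In contrast, they point out, citing \cite{Gu15}, that block power iteration with $k\ge nr$ measurements per round takes $O(\log(n^2/k))$ rounds.

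The main theorem of \cite{KW23} is that every algorithm needs $\Omega(\log(n^2/k)/\log\log n)$ rounds. Its proof, the only one we know of, first treats rank one. It combines a concentration inequality for random tensors \cite{Ver20} with a generalized Fano inequality \cite{CGZ16}. After each round it conditions on a set of good inputs and on a set of good histories for each input, and it controls the effect of this conditioning on KL divergences. A further reduction, which uses bounds on the smallest singular value of a Gaussian matrix \cite{RV09}, passes to rank $r$. This leads us to ask:
\begin{center}
\emph{Is there a direct calculation showing that each round gains at most a constant factor?}
\end{center}
We give such a calculation.

\subsection{Our Results}\label{sec:results}
We use the following model. In each of $t$ rounds, the algorithm chooses $k$ matrices in $\R^{n\times n}$ that are orthonormal under $\la\cdot,\cdot\ra$. The choice is a measurable function of its random seed and the earlier responses. For each query $S$ it receives $\la S,A\ra+\bg$, with fresh independent noise $\bg\sim N(0,1)$. A round with fewer than $k$ queries can be padded with queries whose responses are ignored. In \cite{KW23} the queries of all rounds together are assumed to be orthonormal. We assume this only within a round, so our model contains theirs.

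\begin{theorem}\label{thm:main}
Let $c\in(0,1)$, $\rho\in(0,1]$ and $\varepsilon\in(0,1/2]$, and let $n\ge\max\{16/\varepsilon^2,\ 8/(\rho(1-c))\}$, $1\le r\le n$ and $\alpha>0$. Consider a randomized algorithm with $t$ rounds of $k$ noisy linear measurements. Suppose that for every $n\times n$ matrix $A$ of rank $r$ with
\[
  (1-\varepsilon)\alpha^2nr\le\frnorm{A}^2\le(1+\varepsilon)\alpha^2nr ,
\]
its output satisfies $\frnorm{A-\hat A}^2\le c\frnorm{A}^2$ with probability at least $\rho$. Then
\[
  t\ge\frac{\log(1+\kappa n^2/k)}{\log(1+\alpha^2)},\qquad\text{where }\kappa=\frac{\rho^2(1-c)^2}{192}.
\]
In particular, $t=\Omega(\log(n^2/k))$ when $c,\rho,\varepsilon$ and $\alpha$ are constants.
\end{theorem}

Taking $\rho=9/10$ gives \cite[Theorem~1.1]{KW23}, without the factor $\log\log n$ and without the hypothesis $k\ge nr$. Corollary~\ref{cor:exact} gives the same improvement for their theorem on exact measurements of a planted matrix \cite[Theorem~3.4]{KW23}.

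\paragraph{Dependence on noise} If the noise has variance $\sigma^2$, divide all responses by $\sigma$. The bound then holds with $\log(1+\alpha^2/\sigma^2)$ in the denominator, for every $\sigma>0$.

\paragraph{Numerical Linear Algebra} Kacham and Woodruff also deduce lower bounds for low rank approximation (LRA) from exact linear measurements. Their reduction combined with our estimate gives the bounds in Table~\ref{table:lra}; see Section~\ref{sec:other}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}\toprule
Problem & Bound in \cite{KW23} & Theorem~\ref{thm:lra}\\ \midrule
Spectral LRA & $\frac{\log(n^2/k)}{\log\log n}$ & $\log(n^2/k)$\\
Schatten $p$ LRA & $\frac{\log(n^2/k)}{(\log n)/p+\log\log n}$ & $\frac{\log(n^2/k)}{(\log n)/p+1}$\\
Ky-Fan $p$ LRA & $\frac{\log(n^2/k)}{\log p+\log\log n}$ & $\frac{\log(n^2/k)}{\log p+1}$\\ \bottomrule
\end{tabular}
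\caption{Rounds needed, up to constant factors, for a $2$-approximation with constant failure probability. For spectral LRA, \cite{KW23} already obtains $\log(n^2/k)$ when the failure probability is polynomially small.}
\label{table:lra}
\end{table}

\subsection{Notation}
We write $\frnorm{\cdot}$ for the Frobenius norm, and $\opnorm{\cdot}$ for the Euclidean norm of a vector or the spectral norm of a matrix. The standard basis vectors are $e_1,e_2,\ldots$, and $\preceq$ is the positive semidefinite order. Random inputs, noise and responses are set in boldface. A \emph{standard Gaussian} vector or matrix has independent $N(0,1)$ entries.

\subsection{Our Techniques}
We keep the hard distribution of \cite{KW23}: the input is $(\alpha/\sqrt n)\bU\T{\bV}$, where $\bU$ and $\bV$ are independent $n\times r$ standard Gaussian matrices. The joint law of $(\bU,\bV)$ given the responses is complicated, and we never look at it. Instead we use the identity
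\begin{equation}\label{eq:bilinear}
  \la S,\bU\T{\bV}\ra=\la S\bV,\bU\ra=\la\T{S}\bU,\bV\ra .
\end{equation}
Imagine two observers of the algorithm, one who knows $\bV$ and one who knows $\bU$. By \eqref{eq:bilinear}, each of them sees noisy \emph{linear} measurements of the factor that they do not know. Each therefore has a Gaussian posterior, however the queries were chosen.

The first observer learns about $\bU$ only as fast as the sum of $\frnorm{S\bV}^2$ over the queries grows. The next queries are known to the second observer, so they can make this sum large only if the second observer has already learned about $\bV$. The same holds with the two roles exchanged. Together these statements give the recurrence
\[
  \Phi_{j+1}\le(1+\alpha^2)\Phi_j+kr
\]
for the larger of the expected sums of $\frnorm{S\bV}^2$ and of $\frnorm{\T{S}\bU}^2$ over the first $j$ rounds. For constant $\alpha$, recovery forces $\Phi_t=\Omega(n^2r)$, and the theorem follows.

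In \cite{KW23}, the $\log\log n$ factor is the cost of making a bad event unlikely in every round. Our recurrence is between expectations under the original distribution, so there are no such events.

\subsection{Related Work}
The problem, the hard distribution, the passage between noisy and exact measurements, and the reduction to low rank approximation all come from \cite{KW23}. Bounding what one round reveals by what is already known goes back at least to Price and Woodruff \cite{PW13}, who did this with mutual information for sparse recovery. Simchowitz, El Alaoui and Recht \cite{SER17,SER18} used a recurrence for the overlap between the queries and a planted spike to prove lower bounds for PCA with matrix-vector queries. In \cite{SER17}, too, a Fano argument loses a $\log\log$ factor, which they remove using truncated $\chi^2$ divergences. Zhang et al.\ \cite{ZWZ26} use posterior covariances in a Wishart model to bound the matrix-vector complexity of low rank approximation. Matrix-vector queries are more restricted than the measurements considered here.

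Our one tool, Lemma~\ref{lem:posterior}, is classical. That a Gaussian prior stays Gaussian under adaptive linear measurements has been used for bandit lower bounds, for example by Rusmevichientong and Tsitsiklis \cite{RT10}. Part~(a) of the lemma is a Gaussian form of the van Trees inequality \cite{GL95}, and our potential is, up to scaling, the trace of an expected Fisher information matrix. Chen, Gong, Ye and Zhang \cite{CGYZ26} track Fisher information through an adaptive protocol in quantum state tomography. Measuring what a transcript reveals about each of two inputs to someone who holds the other is familiar from information complexity \cite{BBCR13}. What we add is the observation that the Gaussian posterior formula, applied to each factor in turn, gives a closed recurrence for general linear measurements.

\section{Preliminaries}
\subsection{Gaussian Posteriors}
\begin{lemma}\label{lem:posterior}
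Let $\bx\in\R^d$ and $\bg\in\R^m$ be independent standard Gaussian vectors. For $i=1,\ldots,m$, let $\by_i=\la b_i,\bx\ra+\bg_i$, where $b_i\in\R^d$ is a function of $\by_1,\ldots,\by_{i-1}$. Let $\bar{\bx}=\E[\bx\mid\by]$. Then
\begin{enumerate}
\item[(a)] $\E\opnorm{\bar{\bx}}^2\le\E\sum_i\opnorm{b_i}^2$;
\item[(b)] $\E[\la w,\bx\ra^2\mid\by]\le\la w,\bar{\bx}\ra^2+\opnorm{w}^2$ for every $w\in\R^d$ that is a function of $\by$.
\end{enumerate}
\end{lemma}
\begin{proof}
The joint density of $(\bx,\by)$ at $(x,y)$ is proportional to
\[
  \exp\Big(-\tfrac12\opnorm{x}^2-\tfrac12\sum_i(y_i-\la b_i,x\ra)^2\Big).
\]
Fixing $y$ fixes every $b_i$. So given $\by$, the vector $\bx$ is Gaussian with covariance $\Sigma=(I+F)^{-1}$, where $F=\sum_ib_i\T{b_i}$. Since $1-\lambda\le(1+\lambda)^{-1}\le1$ for $\lambda\ge0$, we have $I-F\preceq\Sigma\preceq I$. The upper bound gives (b). The lower bound gives (a), because
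$\E\opnorm{\bar{\bx}}^2=\E\opnorm{\bx}^2-\E\tr\Sigma=\E\tr(I-\Sigma)\le\E\tr F$.
\end{proof}

\subsection{Moments of Gaussian Matrices}
\begin{lemma}\label{lem:moments}
Let $\bU,\bV$ be independent $n\times r$ standard Gaussian matrices with $1\le r\le n$. Then for all $\varepsilon>0$,
\[
  \E\frnorm{\bU\T{\bV}\bV}^2\le3n^3r
  \qquad\text{and}\qquad
  \Pr\Big[\big|\frnorm{\bU\T{\bV}}^2-n^2r\big|>\varepsilon n^2r\Big]\le\frac{8}{\varepsilon^2nr}.
\]
\end{lemma}
\begin{proof}
The entries of $\T{\bV}\bV$ have second moment $n^2+2n$ on the diagonal and $n$ off it, so $\E\frnorm{\T{\bV}\bV}^2=nr(n+r+1)\le3n^2r$. Averaging over $\bU$ gives $\E\frnorm{\bU\T{\bV}\bV}^2=n\E\frnorm{\T{\bV}\bV}^2\le3n^3r$.

Next, $\frnorm{\bU\T{\bV}}^2$ is the sum of the quadratic form $\T{\bV}\bV$ over the $n$ independent rows of $\bU$. Given $\bV$, it has mean $n\frnorm{\bV}^2$ and variance $2n\frnorm{\T{\bV}\bV}^2$. As $\frnorm{\bV}^2$ has mean $nr$ and variance $2nr$, the overall mean is $n^2r$ and the overall variance is at most $6n^3r+2n^3r$. Apply Chebyshev's inequality.
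\end{proof}

\section{Number of Linear Measurements vs Number of Adaptive Rounds}\label{sec:rounds}
Throughout this section, $1\le r\le n$ and $\alpha>0$, and the input is
\[
  \bA=(\alpha/\sqrt n)\,\bU\T{\bV}
\]
for independent $n\times r$ standard Gaussian matrices $\bU,\bV$. Fix a deterministic algorithm with $t$ rounds of $k$ noisy measurements. Let $\bh_j$ be the list of responses in the first $j$ rounds, and define
\[
  \bar{\bU}_j=\E[\bU\mid\bV,\bh_j],\qquad
  \bar{\bV}_j=\E[\bV\mid\bU,\bh_j],\qquad
  \delta_t=\frac{k}{n^2}\big((1+\alpha^2)^t-1\big).
\]
Since $\E\frnorm{\bU}^2=nr$, our main lemma says that even an observer who knows $\bV$ learns at most a $\delta_t$ fraction of $\bU$.

\begin{lemma}\label{lem:main}
$\E\frnorm{\bar{\bU}_t}^2\le\delta_t\,nr$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:main}}
Let $\calS_j$ be the set of queries in round $j$; it is a function of $\bh_{j-1}$. Define
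\[
  \Phi_j=\max\Big\{\E\sum_{i=1}^j\sum_{S\in\calS_i}\frnorm{S\bV}^2,\ \ \E\sum_{i=1}^j\sum_{S\in\calS_i}\frnorm{\T{S}\bU}^2\Big\},
  \qquad\text{so that }\Phi_0=0 .
\]

\paragraph{The first $j$ rounds} Condition on $\bV$, which is independent of $\bU$ and of the noise. By \eqref{eq:bilinear}, the responses $\bh_j$ are as in Lemma~\ref{lem:posterior}, with $\bx=\bU$ viewed as a vector in $\R^{nr}$ and measurement vectors $(\alpha/\sqrt n)S\bV$. If we condition on $\bU$ instead, the lemma applies with $\bx=\bV$ and measurement vectors $(\alpha/\sqrt n)\T{S}\bU$. Averaging part~(a) over the factor we conditioned on gives
\begin{equation}\label{eq:past}
  \E\frnorm{\bar{\bU}_j}^2\le\frac{\alpha^2}{n}\Phi_j
  \qquad\text{and}\qquad
  \E\frnorm{\bar{\bV}_j}^2\le\frac{\alpha^2}{n}\Phi_j .
\end{equation}

\paragraph{The next round} Each $S\in\calS_{j+1}$ is a function of $\bh_j$. The $(a,b)$ entry of $S\bV$ is $\la\T{S}e_a\T{e_b},\bV\ra$, and $\sum_{a\le n,\,b\le r}\frnorm{\T{S}e_a\T{e_b}}^2=r\frnorm{S}^2=r$. Applying Lemma~\ref{lem:posterior}(b) to each entry, we get
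\[
  \E\big[\frnorm{S\bV}^2\mid\bU,\bh_j\big]\le\frnorm{S\bar{\bV}_j}^2+r .
\]
The queries in $\calS_{j+1}$ are orthonormal, so for every $v\in\R^n$, Bessel's inequality gives
\[
  \sum_{S\in\calS_{j+1}}\opnorm{Sv}^2=\sum_{a=1}^n\sum_{S\in\calS_{j+1}}\la S,e_a\T{v}\ra^2\le n\opnorm{v}^2 .
\]
Use this for each column $v$ of $\bar{\bV}_j$, and then use \eqref{eq:past}:
\begin{equation}\label{eq:next}
  \E\sum_{S\in\calS_{j+1}}\frnorm{S\bV}^2\le n\E\frnorm{\bar{\bV}_j}^2+kr\le\alpha^2\Phi_j+kr .
\end{equation}

\paragraph{Wrap-up} The transposed queries are also orthonormal. Exchanging the roles of $\bU$ and $\bV$ therefore gives the bound \eqref{eq:next} for $\E\sum_{S\in\calS_{j+1}}\frnorm{\T{S}\bU}^2$ as well. Hence
\[
  \Phi_{j+1}\le(1+\alpha^2)\Phi_j+kr,
  \qquad\text{and so}\qquad
  \Phi_t\le kr\,\frac{(1+\alpha^2)^t-1}{\alpha^2}.
\]
Substituting into \eqref{eq:past} proves the lemma.\qed

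\subsection{Lower Bounds for Estimating the Rank-\texorpdfstring{$r$}{r} Plant}
We now show that no output can correlate with the input while $\delta_t$ is small.

\begin{theorem}\label{thm:plant}
Let $0<\eta\le1$ and $n\ge2/\eta$. Suppose that a randomized algorithm, after $t$ rounds of $k$ noisy measurements of $\bA$, outputs a matrix $W$ with $\frnorm{W}\le1$ and $\E\la W,\bU\T{\bV}\ra^2\ge\eta n^2r$. Then
\[
  t\ \ge\ \frac{\log\big(1+\eta^2n^2/(12k)\big)}{\log(1+\alpha^2)}\ \ge\ \frac{\eta^2}{12}\cdot\frac{\log(1+n^2/k)}{\log(1+\alpha^2)} .
\]
\end{theorem}
\begin{proof}
Fix a seed for which the expectation is at least $\eta n^2r$. The algorithm is then deterministic, and $W$ is a function of $\bh_t$. By \eqref{eq:bilinear} and Lemma~\ref{lem:posterior}(b), applied given $\bV$ with $w=W\bV$,
\[
  \E\big[\la W,\bU\T{\bV}\ra^2\mid\bV,\bh_t\big]
  \le\la W,\bar{\bU}_t\T{\bV}\ra^2+\frnorm{W\bV}^2
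  \le\frnorm{\bar{\bU}_t\T{\bV}}^2+\frnorm{\bV}^2 .
\]
We have $\bar{\bU}_t\T{\bV}=\E[\bU\T{\bV}\mid\bV,\bh_t]$. So by Cauchy--Schwarz and Lemmas~\ref{lem:main} and~\ref{lem:moments},
\[
  \E\frnorm{\bar{\bU}_t\T{\bV}}^2
  =\E\la\bar{\bU}_t\T{\bV},\bU\T{\bV}\ra
  =\E\la\bar{\bU}_t,\bU\T{\bV}\bV\ra
  \le\sqrt{\delta_tnr\cdot3n^3r}=\sqrt{3\delta_t}\;n^2r .
\]
As $\E\frnorm{\bV}^2=nr$, we obtain $\eta\le\sqrt{3\delta_t}+1/n$. Since $1/n\le\eta/2$, this gives $\delta_t\ge\eta^2/12$, which rearranges to the first inequality. The second holds because $\log(1+\theta x)\ge\theta\log(1+x)$ for $\theta\in[0,1]$ and $x\ge0$, by concavity.
\end{proof}

To apply the theorem to an estimate $\hat X$ of a matrix $X$, we take $W=\hat X/\frnorm{\hat X}$, or $W=0$ if $\hat X=0$. The multiple of $W$ nearest to $X$ is $\la W,X\ra W$, and it is at least as near as $\hat X$. By Pythagoras,
\begin{equation}\label{eq:pythagoras}
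  \la W,X\ra^2\ge\frnorm{X}^2-\frnorm{X-\hat X}^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on $\bA=(\alpha/\sqrt n)\bU\T{\bV}$, which has rank exactly $r$ almost surely. By Lemma~\ref{lem:moments} and $n\ge16/\varepsilon^2$, this input meets the norm condition with probability at least $1/2$. So with probability at least $\rho/2$, the norm condition holds and the algorithm succeeds. On this event, \eqref{eq:pythagoras} shows that the normalized output $W$ has $\la W,\bA\ra^2\ge(1-c)\frnorm{\bA}^2$, and therefore
\[
  \la W,\bU\T{\bV}\ra^2\ge(1-c)\frnorm{\bU\T{\bV}}^2\ge(1-c)\,n^2r/2 .
\]
Now apply Theorem~\ref{thm:plant} with $\eta=\rho(1-c)/4$, for which $n\ge2/\eta$ and $\eta^2/12=\kappa$.
\end{proof}

\section{Lower Bounds for Other Problems}\label{sec:other}
In this section the algorithm makes $k\le n^2$ arbitrary \emph{exact} linear measurements per round. As in \cite{KW23}, we give it the matrix $\bM=\bA+\bG$, where $\bA$ is as in Section~\ref{sec:rounds} and $\bG$ is an independent $n\times n$ standard Gaussian matrix.

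Theorem~\ref{thm:plant} applies to such algorithms. Exact responses are linear in the query, so by Gram--Schmidt we may assume that the queries of all rounds together are orthonormal, with at most $k$ in each round. By rotational invariance and induction on the rounds, given $\bA$ and the responses so far, the component of $\bG$ orthogonal to the earlier queries is a standard Gaussian on that subspace. The values $\la S,\bG\ra$ in the next round are thus fresh independent $N(0,1)$ variables, as in the model of Section~\ref{sec:results}.

\subsection{Estimating the Plant from Exact Measurements}
\begin{corollary}\label{cor:exact}
Let $n\ge100$, $1\le r\le n$ and $\alpha>0$. Suppose that a randomized algorithm, after $t$ rounds of $k$ exact measurements of $\bM$, outputs $\hat X$ such that $\frnorm{\bU\T{\bV}-\hat X}^2\le n^2r/4$ with probability at least $9/10$. Then $t=\Omega(\log(n^2/k)/\log(1+\alpha^2))$.
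\end{corollary}
\begin{proof}
By Lemma~\ref{lem:moments}, with probability at least $9/10-32/n\ge1/2$ the algorithm succeeds and $\frnorm{\bU\T{\bV}}^2\ge n^2r/2$. In that case \eqref{eq:pythagoras} gives $\la W,\bU\T{\bV}\ra^2\ge n^2r/4$. Apply Theorem~\ref{thm:plant} with $\eta=1/8$.
\end{proof}

\subsection{Low Rank Approximation}
Let $\|\cdot\|$ be a norm on $\R^{n\times n}$ with $\opnorm{X}\le\|X\|\le L\opnorm{X}$ for all $X$. We can take $L=1$ for the spectral norm, $L=n^{1/p}$ for the Schatten $p$ norm, and $L=p$ for the Ky-Fan $p$ norm. The next theorem therefore gives all of Table~\ref{table:lra}. Its proof uses the standard bound $\Pr[\opnorm{\bG}>3\sqrt n]\le e^{-n/2}$ \cite[Theorem~II.13]{DS01}.

\begin{theorem}\label{thm:lra}
Let $n\ge100$ and $\ell\ge1$. Suppose that for every $M\in\R^{n\times n}$, a randomized algorithm with $t$ rounds of $k$ exact measurements outputs, with probability at least $9/10$, a matrix $B$ such that
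\[
  \|M-B\|\le2\min_{\operatorname{rank}(X)\le\ell}\|M-X\| .
\]
Then $t=\Omega(\log(n^2/k)/(1+\log L))$.
\end{theorem}
\begin{proof}
Run the algorithm on $\bM$ with $r=1$ and $\alpha=100L$. With probability at least $9/10-32/n-e^{-n/2}\ge1/2$, it succeeds, $\opnorm{\bA}=\frnorm{\bA}\ge\alpha\sqrt{n/2}$, and $\opnorm{\bG}\le3\sqrt n$. Assume that all three hold. Taking $X=\bA$ in the minimum shows that $\|\bM-B\|\le2\|\bG\|$, so
\[
  \opnorm{B-\bA}\le\|B-\bA\|\le3\|\bG\|\le9L\sqrt n=0.09\,\alpha\sqrt n .
\]
Let $W=x\T{y}$, where $x,y$ are a top pair of unit singular vectors of $B$. Then
\[
  \la W,\bA\ra\ge\opnorm{B}-\opnorm{B-\bA}\ge\opnorm{\bA}-2\opnorm{B-\bA}\ge\alpha\sqrt n/2 ,
\]
so $\la W,\bU\T{\bV}\ra^2\ge n^2/4$. Apply Theorem~\ref{thm:plant} with $\eta=1/8$.
\end{proof}

\end{document}
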